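# All fully-nonlinear symmetry-integrable equations of the form $u_t=F(u_x,u_{xx},u_{xxx})$

Claude

*Autonomous unpublished manuscript*

**Abstract**: We determine all fully-nonlinear equations $u_t=F(u_x,u_{xx},u_{xxx})$ that admit local symmetries of arbitrarily high order. Nothing is assumed about a recursion operator or about the dependence on $u_{xxx}$. Up to equivalence there are eight families, five rational and three algebraic in $u_{xxx}$. One contains an arbitrary function, and others involve the inversion of elliptic integrals. Symmetry-integrability is proved for every family.

## 1 Introduction

Euler and Euler [1] found four families of fully-nonlinear symmetry-integrable equations that are rational in $u_{xxx}$, namely

$$u_t=\frac{u_{xx}^6}{(\alpha u_x+\beta)^3u_{xxx}^2}+Q(u_x),\qquad (\alpha u_x+\beta)Q^{(5)}+5\alpha Q^{(4)}=0,\tag{1.1a}$$

$$u_t=\frac{u_{xx}^3(\lambda_1+\lambda_2u_{xx})^3}{u_{xxx}^2},\tag{1.1b}$$

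$$u_t=\frac{(\alpha u_x+\beta)^{11}}{[(\alpha u_x+\beta)u_{xxx}-3\alpha u_{xx}^2]^2},\tag{1.1c}$$

$$u_t=\frac{u_x}{(b-S)^2},\qquad S:=\frac{u_{xxx}}{u_x}-\frac32\frac{u_{xx}^2}{u_x^2}.\tag{1.1d}$$

They required a second-order recursion operator with integrating factors of order at most six, and noted that the list is therefore incomplete. They later studied the potentialisations of these equations [3] and found the integrable equations $u_t=\Psi(u_{xx})/\sqrt{u_{xxx}}$ [4]. The Möbius-invariant examples are in [2].

It is known that an integrable fully-nonlinear third-order equation is either rational in $u_{xxx}$ or contains the square root of a polynomial of degree one or two in $u_{xxx}$ [7]. Hernández Heredero [5] classified the case of degree one. Babela and Odesskii [6] constructed a $u$-dependent family of the rational type with transcendental coefficients. To our knowledge the rational case and the case of degree two have remained unclassified, even when $F$ contains neither $x$ nor $u$.

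Here we solve the problem for the whole class

$$u_t=F(u_x,u_{xx},u_{xxx}),\qquad \partial^2F/\partial u_{xxx}^2\neq0.\tag{1.2}$$

We use the canonical densities of the symmetry approach [7, 8] and the reciprocal variable defined by the first of them, an idea that goes back to [9]. In the algebraic case the equation becomes a motion of curves on a surface, which generalises the mKdV motion of plane curves [13].

## 2 Notations and conditions

All functions are complex analytic, and all statements are local near generic points. We call an equation *symmetry-integrable* if it has local, $t$-independent Lie-Bäcklund symmetries of arbitrarily high order. Every equation that is integrable in the sense of [1] has this property.

The Legendre transformation

$$z=u_x,\qquad U=xu_x-u,\qquad m:=U_{zz}=\frac1{u_{xx}},\qquad n:=U_{zzz}\tag{2.1}$$

turns (1.2) into

$$U_t=G(z,m,n),\qquad\text{so that}\qquad m_t=D^2G.\tag{2.2}$$

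Here $G=-F$, and $D=u_{xx}^{-1}D_x$ is the total $z$-derivative. The sign $\sim$ means equality modulo total derivatives of local functions, which may contain $U$ and $U_z$. The letter $\ell$ stands for any polynomial in $z$ of degree at most one with constant coefficients.

Two equations are *equivalent* if they are related by a composition of the following transformations, all of which preserve the class (1.2):

- scalings of $t$;
- linear changes of $(x,u)$, which act on $z$ by Möbius transformations and include the scalings of $U$;
- the contact transformations $U\mapsto U+f(z)$, which add an arbitrary function of $z$ to $m$;
- $U\mapsto U+t\,\ell(z)$.

**Lemma 1** ([7, 8]). *Let (2.2) be symmetry-integrable. Then $\rho=G_n^{-1/3}$ is conserved, $D_t\rho=D\sigma$. Put $dy=\rho\,dz+\sigma\,dt$. Suppose that the linearised equation, for $X=\delta U$ or for a linear differential expression $X$ in $\delta U$, reads*
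$$X_t=X_{yyy}+A_2X_{yy}+A_1X_y+A_0X .$$
*Then $A_2\,dy$ and $(A_1-\frac13A_2^2)\,dy$ are conserved.*

These are the first three canonical densities of the formal recursion operator. A change of $X$ only conjugates that operator. For $X=\delta U$ the lemma says that $\rho_0\,dz$ and $R\,dy$ are conserved, where

$$\rho_0=\frac{G_m}{G_n},\qquad R=\frac{\rho_y^2}{\rho^2}+\rho\rho_yG_m+\frac13\rho^4G_m^2+\sigma .\tag{2.3}$$

**Lemma 2.** *(a) If a conserved density $\varrho$ has order three in $U$ and $\varrho_{nn}\ne0$, then $D\ln(\rho^3\varrho_{nn})=\frac23\rho_0$.*

*(b) A total derivative is linear in its highest derivative. Moreover, $\omega_1(z,m)+\omega_2(z,m)n\sim0$ if and only if $\partial_m\omega_1-\partial_z\omega_2=\ell$.*

**Proof:** (a) Let $B=bD^6+3(Db)D^5+\cdots$, with $b=-\varrho_{nn}$, be the self-adjoint linearisation of $\delta\varrho/\delta U$. Let $G_*=G_nD^3+G_mD^2$. Linearising the adjoint-symmetry condition shows that $BG_*+G_*^\dagger B$ has order at most six. Its coefficient of $D^8$ is $3b\,DG_n-3G_n\,Db+2bG_m$, which gives the claim.

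(b) The first statement is clear. For the second, the variational derivative in $U$ is $D^2(\partial_m\omega_1-\partial_z\omega_2)$. □

**Lemma 3.** *Suppose that $m_t=D^2G$ has symmetries $m_\tau$ of arbitrarily high order such that $m_\tau=DI$ and $zm_\tau=D\tilde I$, with $I,\tilde I$ functions of $z,m,n,\dots$. Then (2.2) is symmetry-integrable.*

**Proof:** The function $\Gamma=zI-\tilde I$ satisfies $D^2\Gamma=m_\tau$. So the commutator of $U_t=G$ and $U_\tau=\Gamma$ is annihilated by $D^2$, and it lies in the two-dimensional space of polynomials $\ell$. Given three such $\Gamma$ of different orders, some nonzero combination of them is a symmetry. □

We also need the exponential and elliptic Calogero–Degasperis equations,

$$\theta_t=\theta_{yyy}-\tfrac12C\theta_y^3+V(\theta)\theta_y,\qquad V'''=4CV',\tag{2.4}$$

$$\zeta_t=\zeta_{yyy}-\frac12Z''\zeta_y-\frac38\,\frac{\zeta_y(2\zeta_{yy}-Z')^2}{\zeta_y^2-Z},\tag{2.5}$$

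where $C$ is a constant and $Z(\zeta)$ is a polynomial of degree at most four. Their degenerations include the linear, KdV, mKdV and Schwarzian KdV equations. Each of them has symmetries of arbitrarily high odd order and nontrivial conserved densities of arbitrarily high order, none containing $y$ or $t$ [8, 10, 11].

## 3 The symmetry-integrable equations of the class (1.2)

We first recall the possible dependence on the highest derivative (see [7] and [1, Proposition 1]).

**Proposition 1.** *If (2.2) is symmetry-integrable and $G_{nn}\neq0$, then either*

$$G=-\frac1{2a\rho^2}+c,\qquad \rho=an+b,\tag{3.1}$$

*or*

$$G=\frac{\rho_n}{\det g}+c,\qquad \rho^2=g_{11}+2g_{12}n+g_{22}n^2,\qquad \det g\ne0 .\tag{3.2}$$

*Here $a,b,c,g_{ij}$ are functions of $z$ and $m$.*

**Proof:** If $\rho_{nn}=0$, integration of $G_n=\rho^{-3}$ gives (3.1). Otherwise Lemma 2(a) with $\varrho=\rho$ shows that $\rho^3\rho_{nn}$ does not depend on $n$. Then $\rho^2$ is a polynomial of degree at most two in $n$, with $\det g=\rho^3\rho_{nn}$, and integration gives (3.2). □

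The main result follows. Recall that $z=u_x$, $m=1/u_{xx}$ and $D=u_{xx}^{-1}D_x$. The letters $C,\gamma,\lambda,b,c_0$ denote arbitrary constants.

**Proposition 2.** *Equation (1.2) is symmetry-integrable if and only if it is equivalent to one of the following equations.*

- **Case 1**
$$u_t=-\frac{\xi^3}{2(Ds)^2}+c(z),\qquad s=\frac{\mu^3}{\xi^3}\,m,\qquad \frac{d^2c}{dz^2}=\frac{\xi^3}{\mu^3}\int\mu\,\omega\,d\theta .\tag{3.3}$$
Here $\xi(\theta)$ and $\zeta(\theta)$ solve $\xi'''=C\xi'$ and $\zeta'''=C\zeta'$, with $\mu=\xi\zeta'-\zeta\xi'\ne0$. The function $\omega(\theta)$ solves $\omega''=4C\omega$, and $\theta(z)$ is defined by $z=\zeta/\xi$.

- **Case 2**
$$u_t=-\frac1{2(Ds)^2}+\frac\gamma2z^2,\qquad m=\int\Pi^{-3/2}\,ds,\qquad \Pi=\lambda z^2+2e(s)z+f(s).\tag{3.4}$$
The integral is taken at fixed $z$ and defines $s(z,m)$. Here $\Pi_z\neq0$, $e'''=\gamma e'$ and $f^{(5)}-5\gamma f'''+4\gamma^2f'=0$.

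- **Case 3**
$$u_t=\frac{\Phi(u_{xx})}{u_{xxx}^2}+\gamma u_x^2,\tag{3.5}$$
where $\Phi\neq0$ is an arbitrary function.

- **Case 4**
$$u_t=\frac{(u_{xx}-u_x)^3}{(u_{xxx}-u_x)^2}.\tag{3.6}$$

- **Case 5**
$$u_t=\frac{u_x\left[(u_{xx}/u_x-u_x)^2-b\right]^3}{(2S-u_x^2+b)^2}.\tag{3.7}$$

- **Case 6**
$$u_t=\frac{z_s\,Ds-z_r\,Dr}{\sqrt{Ds\,Dr}} .\tag{3.8}$$
The functions $s(z,m)$ and $r(z,m)$ are defined by one of the relations $z=r$, $z=s+r$, $z=sr$, together with $dz\wedge dm=\Pi^{-3/2}ds\wedge dr$. Here $\Pi(s,r)\ne0$ is any polynomial of degree at most two in each variable.

- **Case 7**
$$u_t=\frac{H^{3/2}D\chi}{\sqrt{1+H^2(D\chi)^2}}+c(z),\qquad \chi=Q^{3/2}m,\qquad c''=c_0Q^{-3/2}.\tag{3.9}$$
Either $Q=1$ and $H\neq0$ is a polynomial of degree at most four in $z$, or $Q=z$ and $H\ne0$ is a polynomial of degree at most four in $\sqrt z$.

- **Case 8**
$$u_t=\frac1{\sqrt{D\chi}}+c(z),\tag{3.10}$$
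with $Q$, $\chi$ and $c$ as in Case 7.

**Proof:** Appendix A shows that an integrable equation of type (3.1) belongs to Cases 1–5. Appendix B shows that one of type (3.2) belongs to Cases 6–8. Appendix C constructs the symmetries, without using the necessity arguments. □

**Remark 1.** Up to equivalence, the equations of [1] are the following members of the list.

- (1.1a) is Case 1 with $(\xi,\zeta)=(1,\theta)$ or $(e^{-\theta},1)$.
- (1.1b) is Case 3 with a polynomial $\Phi$ and $\gamma=0$.
- (1.1c) is Case 3 with constant $\Phi$ and $\gamma=0$. For $\alpha\neq0$, shift $u_x$ and interchange $x$ and $u$.
- (1.1d) is Case 2 with $\gamma=0$ and $\Pi$ proportional to $z(s-2bz)$, after interchanging $x$ and $u$.

The third-order equations of [4] are Case 6 with $z=r$ and $\Pi=\Pi(s)$. Case 6 with $z=r$ and Case 8 belong to the type treated in [5], and we claim no novelty for them. The families overlap for special parameter values.

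**Remark 2.** Case 1 with $(\xi,\zeta)=(\cos\theta,\sin\theta)$ and Case 7 with $Q=1$ give, after scaling $t$,

$$u_t=\frac{u_{xx}^6}{(1+u_x^2)^{5/2}\left[(1+u_x^2)u_{xxx}-3u_xu_{xx}^2\right]^2}+\frac{c_0+c_1u_x+c_2u_x^2}{\sqrt{1+u_x^2}},$$

$$u_t=\frac{H(u_x)^{3/2}\,u_{xxx}}{\sqrt{u_{xx}^6+H(u_x)^2u_{xxx}^2}}+c_0u_x^2,\qquad \deg H\le4 .$$

In Case 2 with $\Pi=z^2+f(s)$ and a generic quartic $f$, the function $s$ is the inverse of an elliptic integral.

**Corollary.** *Let $u_t=F(x,u,u_x,u_{xx},u_{xxx})$ be fully nonlinear and admit two linearly independent, commuting, $t$-independent contact symmetries. It is symmetry-integrable if and only if a contact transformation and an equivalence take it to one of Cases 1–8.*

**Proof:** Straighten the first symmetry, so that its characteristic is $1$. The characteristic of the second is then a nonconstant function of $x$ and $u_x$. Take it as the new independent variable $z$, completed to a canonical pair in the $(x,u_x)$-plane. The characteristics are now $1$ and $z$, so the equation has the form (2.2). Contact transformations are affine in the third derivative, hence $G_{nn}\ne0$. □

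## 4 Concluding remarks

Proposition 2 completes the classification begun in [1] and also covers the algebraic nonlinearities proposed there for further study. Only the first three canonical densities were needed to obtain the list.

The classification of fully-nonlinear equations with arbitrary dependence on $x$ and $u$ is not settled here. By the Corollary, what remains are the equations without two commuting contact symmetries. It would also be useful to have recursion operators for all eight families in the original variables.

## Appendix A: Necessity in the rational case

### A.1 The three conditions

For (3.1), $\rho_0$ is the sum of $c_m\rho^3$ and a function linear in $n$. If $c_m\ne0$, Lemma 2(a) with $\varrho=\rho_0$ gives $\frac23\rho_0=D\ln(a^2c_m\rho^4)$. This is impossible, because the right side has order four. So $c=c(z)$.

Write $\rho\,dz=v\,ds$, where $s$ and $v$ are functions of $z$ and $m$. From now on partial derivatives refer to the coordinates $(z,s)$, except in $G_m$. Put

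$$N=m_s,\quad h=\frac Nv=\frac1a,\quad K=\frac N{v^3}=\psi^{-3},\quad \kappa=\frac{K_z}K,\quad E=-\frac{v_z}N .$$

Then

$$G=G_0+c,\qquad G_0=-\frac K{2(Ds)^2},\qquad \rho_0=-\frac32D\ln h+\frac\kappa2 .\tag{A.1}$$

Under Möbius transformations of $z$, both $\psi$ and $E$ transform like $U$. A change $s\mapsto\tilde s(s)$ multiplies $\psi$ by $(\tilde s')^{-2/3}$ and $v$ by $1/\tilde s'$.

The form $\omega_1dz+\omega_2ds$ has the multiplier $\mathcal E=(\partial_s\omega_1-\partial_z\omega_2)/N$, and it is conserved when $GD^2\mathcal E\sim0$. We have

$$G_0D^2\mathcal E=D\Big(\frac{K\mathcal E_s}{2Ds}\Big)-\frac{K\mathcal E_{zz}}{2(Ds)^2}-\frac{3K\mathcal E_{zs}+K_z\mathcal E_s}{2Ds}-K\mathcal E_{ss}-\frac12K_s\mathcal E_s .$$

By Lemma 2(b), conservation therefore means

$$\mathcal E_{zz}=0,\qquad (\mathcal E_s/\psi)_z=0,\qquad \big(c''\mathcal E-K\mathcal E_{ss}-\tfrac12K_s\mathcal E_s\big)_s=\ell N .\tag{A.2}$$

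This applies to $\rho$, with $\mathcal E=E$, and to $\rho_0$, with $\mathcal E=\kappa_s/(2N)$. The flux of $\rho$ is

$$\sigma=\frac{D^2G_0}h+E\,DG_0-G_0DE+\frac{KE_s}{2Ds}+\frac{c''}h+\phi,\qquad D\phi=c''E-KE_{ss}-\tfrac12K_sE_s .\tag{A.3}$$

Let $w=z_y=1/\rho$. Then $G_0=-\frac12hw^2$ and $D=w^{-1}D_y$, while $D_y=w\partial_z+v^{-1}\partial_s$ on functions of $(z,s)$. Substitution in (2.3) and integration by parts give

$$R\sim\frac{\kappa_yw}2+\frac{\kappa^2w^2}{12}-\frac{\kappa wh_y}{2h}+\frac{h_y^2}{4h^2}+\frac32hwE_y+\frac12Ewh_y+\frac{hwE_s}{2v}+\frac{c''}h+\phi .$$

Since $h_z/h=\kappa-2Eh$, the right side is $R_2w^2+R_1w+R_0$ with

$$R_2=\frac3{2\psi}\big[h(E_z\psi-E\psi_z)-\psi_{zz}\big],\qquad R_1=\frac{\kappa_s-Eh_s+4hE_s}{2v},\qquad R_0=\frac{h_s^2}{4v^2h^2}+\frac{c''}h+\phi .\tag{A.4}$$

If $R_2\ne0$, Lemma 2(a) gives $D\ln(R_2/h)=-\psi_z/\psi$. Then $R_2/h$ and $\psi_z/\psi$ depend on $z$ only, and a change of $s$ makes $\psi=\psi(z)$. So in every case there is a constant $C$ such that

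$$h(E_z\psi-E\psi_z)-\psi_{zz}=Ch,\qquad\text{with }\psi_s=0\text{ if }C\ne0 .\tag{A.5}$$

### A.2 The case $\psi_s=v_s=0$

Put $\xi=1/\psi$, $\zeta=z\xi$, $\mu=1/v$ and $d\theta=v\psi^{-2}dz$. Let primes on $\xi,\zeta,\mu,V$ denote $d/d\theta$. Then $\mu=\xi\zeta'-\zeta\xi'$ and $\mu'=E\xi$, and (A.5) gives

$$\xi''=C\xi-E_z,\qquad \zeta''=C\zeta+E-zE_z .$$

As $E$ is linear in $z$, we get $\xi'''=C\xi'$ and $\zeta'''=C\zeta'$. Also $N=\xi^3/\mu^3$, and by an equivalence $m=Ns$.

Now $G_0=-\theta_y^2/(2\xi)$ and $DG_0=-(\xi\theta_{yy}-\frac12\xi'\theta_y^2)/\mu$. Inserting these in (A.3), we obtain at fixed $y$

$$\theta_t=-\sigma\theta_y=\theta_{yyy}-\tfrac12C\theta_y^3+V\theta_y,\qquad V=-\frac{c_{zz}}h-\phi,\qquad V'=-\frac1\mu\Big(\frac{c_{zz}}N\Big)' .\tag{A.6}$$

Here $R\sim\frac32C\theta_y^2-V$, whose time derivative is $\sim-\frac12(V'''-4CV')\theta_y^3$. So $V'''=4CV'$. This is **Case 1**, with $\omega=-V'$.

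### A.3 The case $\psi_{zz}=0$

We first show that $(\psi_s/\psi)_z=0$. For $C\neq0$ this is part of (A.5). For $C=0$, (A.5) gives $E=j(s)\psi$, and if $j\ne0$ the claim follows from (A.2). If $E=0$, then $v=v(s)$ and the multiplier of $\rho_0$ is $j(s)\psi$ with $j=-\frac32v^{-3}(\psi\psi_{zs}-\psi_z\psi_s)$. The claim then follows whether $j$ vanishes or not.

So we may take $\psi=1$. Put $\Pi=v^{-2}$ and $\gamma=c''(z)$. Then $N=\Pi^{-3/2}$ and $E=\frac12\Pi_z$, and (A.2) gives

$$\Pi=\lambda z^2+2e(s)z+f(s),\qquad E=\lambda z+e,\qquad \gamma e'-e'''=\ell\,\Pi^{-3/2}.$$

Suppose $\ell\ne0$. Then $e'\neq0$. Dividing by $e'$ and differentiating in $s$ gives
$$\ell\,\big(\tfrac32e'\Pi_s+e''\Pi\big)=e'^2\,(e'''/e')'\,\Pi^{5/2}.$$
By the degrees in $z$, both sides vanish. Thus $e'''/e'$ is constant and $3e'^2+2ee''=0$. The latter makes $e$ a multiple of $(s-s_0)^{2/5}$, which contradicts the former. Hence $e'''=\gamma e'$ and $\phi=\phi(z)$.

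Take $s$ as the independent variable. Since $m_t\,dz=-Nz_t\,ds$, equation (2.2) becomes

$$z_t=\Pi^{3/2}Lz,\qquad L=D_s^3-\gamma D_s .\tag{A.7}$$

We have $ELz=D_s\Sigma$, where $\Sigma=Ez_{ss}-\frac12\lambda z_s^2-e'z_s-\phi$. Adding the differential of $\frac12v\Pi_s$ to $R\,dy$ gives the density

$$v\big(\tfrac32\lambda z_s^2+3e'z_s+\tfrac12\Pi_{ss}+\gamma\Pi+\phi\big)\,ds .$$

With $\Delta=\lambda f-e^2$, its variational derivative in $z$ is $N\Lambda$, where

$$\Lambda=-3E\Sigma-3\Delta z_{ss}+\tfrac32\Delta'z_s+\Lambda_0,$$

$$\Lambda_0=\tfrac32e'\Pi_s-\tfrac12E\Pi_{ss}-3e''\Pi+2\gamma E\Pi+\gamma'\Pi^2-4E\phi .$$

The product $E\Sigma\,Lz$ is a total derivative, and integration by parts gives

$$\Lambda Lz\sim\tfrac12(\Lambda_{0,zz}-3\Delta\gamma')z_s^3+\tfrac32\big(\Lambda_{0,zs}+\tfrac12\Delta'''-2\gamma\Delta'\big)z_s^2+(\Lambda_{0,ss}-\gamma\Lambda_0)z_s .$$

By Lemma 2(b),

$$\Lambda_{0,zz}=3\Delta\gamma',\qquad \Lambda_{0,zs}=2\gamma\Delta'-\tfrac12\Delta''',\qquad \Lambda_{0,sss}-\gamma\Lambda_{0,s}=\ell\,\Pi^{-3/2}.\tag{A.8}$$

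*Let $\gamma$ be constant.* Then $\phi=\frac12\gamma\lambda z^2+(\gamma e-e'')z$ up to a constant, and

$$\Lambda_0=\big(3e'^2-3ee''-\tfrac12\lambda f''+2\gamma\lambda f\big)z+\tfrac32e'f'-\tfrac12ef''-3e''f+2\gamma ef .$$

Using $e'''=\gamma e'$, the last condition in (A.8) becomes
$$-\tfrac12E\,(f^{(5)}-5\gamma f'''+4\gamma^2f')=\ell\,\Pi^{-3/2}.$$
If $E\ne0$, the degrees in $z$ force both sides to vanish, which is **Case 2**. If $E=0$, then $s$ is an arbitrary function of $m$, which is **Case 3**.

*Let $\gamma'\ne0$.* Then $e'=0$. Cross-differentiating the first two conditions in (A.8) gives $\Delta'\gamma'=0$, so $\lambda f'=0$. If $f'=0$ we are in A.2.

Otherwise $\lambda=0$, and the second condition reads $3e\gamma'+\gamma''\Pi=0$. Hence $\gamma''=0$ and $e=0$. The third condition now makes $(f^2)'$ and $(f^2)'''$ constant multiples of $f^{-3/2}$. The first of these statements makes $f^2$ a multiple of $(s-s_0)^{4/7}$, and then the second fails.

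### A.4 The case $\psi_{zz}\ne0$

By (A.2), $\mathcal E_s$ is linear in $z$ and is also $\psi$ times a function of $s$. So every multiplier has $\mathcal E_s=0$ and is a polynomial $\ell$. By a Möbius transformation, $E=0$ or $E=-1$.

If $C\ne0$, (A.5) shows that $h$, and hence $v$, depends on $z$ only, and we are in A.2.

If $C=0$, then $E=-1$ and $\psi_{zz}/\psi_z=h=v_z/v$. A change of $s$ gives $v=\psi_z$. Then $N=v_z=v^3\psi^{-3}$ means $\partial^2z/\partial\psi^2=-\psi^{-3}$, so

$$z=-\frac1{2\psi}+B(s)\psi+A(s).$$

The multiplier of $\rho_0$ is a polynomial $\ell$, that is, $(\ln\psi)_{zs}=(\alpha z+\beta)\psi_{zz}$. Integrate once in $z$, multiply by $\partial z/\partial\psi$ and compare powers of $\psi$. This yields

$$A'=\alpha,\qquad B'=-\alpha A-\beta .$$

If $\alpha=\beta=0$ we are again in A.2. Otherwise put $\xi=1/\psi$ and $\varpi=\xi+z-A$. Then $v=1/(\xi\varpi)$ and $N=\varpi^{-3}$. We determine $m$ from $m_s=N$, up to equivalence, and use $m\,dz=dx$.

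*Let $\alpha=0$.* Shift $z$ so that $A=0$. Then $B=\frac12\xi^2+z\xi$, and

$$m=\frac1{\beta\varpi},\qquad \rho\,dz=-\frac1\beta\,d\ln(u_{xx}-\beta u_x)-dx .$$

*Let $\alpha\ne0$.* Shift $z$ so that $\beta=0$. Then $2B=b-A^2$ for a constant $b$. With $\eta=\varpi-z$ we get $2z\xi=b-\eta^2$, and

$$m=\frac1{\alpha z\varpi},\qquad \rho\,dz=\frac{2\,d\eta}{\alpha(\eta^2-b)}-dx .$$

A common scaling of $x$ and $u$ makes $\beta=1$, respectively $\alpha=1$. For $c=0$, formula (3.1) then gives **Case 4** and **Case 5**.

It remains to show that $c''=0$. The equations with $c=0$ are integrable by C.1, so their form $R\,dy$ has a multiplier independent of $s$. By (A.4), the term $c$ adds $(c''/h-c')v\,ds$ to this form. The multiplier of the added form is

$$c'-\frac{c'''\varpi^4+c''\varpi^2(3\varpi-2\xi)}{\xi^2},$$

and it must be independent of $s$ too. At fixed generic $z$, $\varpi$ can replace $s$ as a coordinate, and $\xi$ is a polynomial in $\varpi$ with $\xi(0)\ne0$. The coefficient of $\varpi^2$ in the expansion at $\varpi=0$ gives $c''=0$.

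## Appendix B: Necessity in the algebraic case

### B.1 Conservation of length

Regard $g=g_{11}dz^2+2g_{12}\,dz\,dm+g_{22}dm^2$ as a complex metric on the $(z,m)$-surface, with Gaussian curvature $\mathcal K$. The graph of $m$ is a curve with arclength $y$, unit tangent $T$, unit normal $\nu$ and curvature $k$. Thus $\nabla_TT=k\nu$ and $\nabla_T\nu=-kT$. Subscripts $T,\nu$ denote contraction, for example $\mu_T=d\mu(T)$ and $\mu_{T\nu}=\operatorname{Hess}\mu(T,\nu)$.

Put $\mu=(\det g)^{-1/2}$, so that $dz\wedge dm$ is $\mu$ times the area form. Then (3.2) reads $G=-\mu z_\nu+c$, and the normal velocity of the curve is $W=z_Tm_t/\mu$. Hence

$$\mu W=D_y(G_y/z_T)=D_y(\mu k+\mu_\nu+j),\qquad j\,z_T=c_T-\big[(\mu z)_{T\nu}-z\mu_{T\nu}\big].$$

Conservation of $\rho$ means $kW\sim0$. Modulo $kk_y$, the expression $kW$ is quadratic in $k$. Its coefficient of $k^2$ is $\mu^{-1}$ times the derivative of $j$ with respect to the angle of $T$. By Lemma 2(b), $j$ is therefore a function on the surface. Separating the parts odd and even in $T$, we get

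$$c=c(z),\qquad j=c',\qquad (\mu z)_{T\nu}=z\mu_{T\nu}.\tag{B.1}$$

Let $P$ be the trace-free part of $\mu^{-1}\operatorname{Hess}\mu$, and let $\alpha=\mu^{-1}c''dz$. Then

$$W=k_y+P_{T\nu}+\alpha_T,\qquad kW\sim-\tfrac12(\nabla_TP)_{TT}+(\nabla_T\alpha)_\nu .\tag{B.2}$$

By Lemma 2(b), the last expression must be a 1-form evaluated on $T$, with exterior derivative $\ell\,dz\wedge dm$. We split it into harmonics in the angle of $T$.

Use null coordinates, $g=ds\,dr/\Pi$, and put $\Omega=\Pi^{1/2}$ and $\varphi=\mu\Omega$. Then $P_{ss}=\varphi_{ss}/\varphi-\Omega_{ss}/\Omega$, and similarly for $P_{rr}$. Condition (B.1) says $(\varphi^2z_s)_s=(\varphi^2z_r)_r=0$. After changing $s$ and $r$ separately, and possibly interchanging them, there are two possibilities:

$$z=r,\ \ \varphi=1;\qquad\text{or}\qquad z=z(s+r),\ \ \varphi=(z')^{-1/2}.$$

In both, $\varphi$ and $z\varphi$ solve $\varphi_{ss}=A\varphi$ and $\varphi_{rr}=A\varphi$, with $A=A(s+r)$.

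*Even harmonics.* These say that $\nabla\alpha$ is a multiple of $g$. In particular $d\alpha=0$. So if $c''\ne0$, then $\mu$, and hence $\Pi$, is a function of $z$.

*Third harmonic.* It vanishes when $(\Pi^2P_{ss})_s=(\Pi^2P_{rr})_r=0$, that is,

$$\Pi_{sss}=4A\Pi_s+2A'\Pi,\qquad \Pi_{rrr}=4A\Pi_r+2A'\Pi .\tag{B.3}$$

*First harmonic.* Up to a constant factor it is the form
$$\Pi(\partial_rP_{ss}\,ds+\partial_sP_{rr}\,dr)=\Pi A'\,d(s+r)-d(\Omega\Omega_{sr}-\Omega_s\Omega_r).$$
Hence $A'(\Pi_s-\Pi_r)=\ell\,\varphi\,\Pi^{-3/2}$.

Suppose $A'\ne0$. Then $\varpi=\Pi^{5/2}$ has the form $a(s+r)\cdot(s-r)+b(s+r)$. Multiplied by $\varpi^{13/5}$, equations (B.3) become polynomial identities in $s-r$. If $a\neq0$, they give $\varpi_s=\varpi_r=0$ at the zero of $\varpi$, although $\varpi_s-\varpi_r=2a$. So $a=0$ and $\Pi=\Pi(s+r)$.

Three situations remain.

1. *$A$ is constant and $c''=0$.* If $A\ne0$, replace $s,r$ by $e^{2\sqrt A\,s},e^{2\sqrt A\,r}$, which makes $A=0$. After a Möbius transformation, $\varphi=1$ and $z$ is $r$, $s+r$ or $sr$. By (B.3), $\Pi$ is biquadratic. The formula $G=-\mu z_\nu$ gives **Case 6**, up to constant factors that scalings remove.

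2. *$z=r$ and $c''\neq0$.* Then $\Pi=Q(z)$, which is at most quadratic by (B.3). The condition on $\nabla\alpha$ gives $(Q^{3/2}c'')'=0$. Normalising $Q$ to $1$ or $z$, we obtain **Case 8**.

3. *$z$, $\mu$ and $\Pi$ are functions of $s+r$.* This is treated in B.3.

### B.2 The linearised equation

Adding a multiple of $g$ to $P$ does not change $W$. Suppose that this makes $P$ a Killing tensor, $(\nabla_TP)_{TT}=0$, and that $\alpha=0$. Put $p=\operatorname{tr}P$. Then $(\nabla_\nu P)_{TT}=p_\nu$ and $(\nabla_\nu P)_{T\nu}=-\frac12p_T$. At fixed $y$ the curve moves with velocity

$$a_0T+W\nu,\qquad a_0=\tfrac12(k^2+P_{TT}),\qquad D_ya_0=kW .$$

A normal variation $X=z_TD^2\delta U/\mu$ gives
$$\delta(dy)=-kX\,dy,\qquad \delta T=X_y\nu,\qquad \delta k=X_{yy}+(k^2+\mathcal K)X .$$
So the linearised equation is $X_t=\delta W+a_0X_y=\mathcal LX$, where

$$\mathcal L=D_y^3+\tfrac32qD_y+\tfrac34q_y+\tfrac32kW+\tfrac12(\mathcal K-2p)_T,\qquad q=k^2-P_{TT}+\tfrac23(\mathcal K+p).\tag{B.4}$$

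By Lemma 1, $q\,dy$ must be conserved. Put $\beta=\frac13(2\mathcal K-p)$. The gradient of $\int q\,dy$ with respect to normal variations is $2W_y+2ka_0+2k\beta+\beta_\nu$. Multiplying by $W$ and integrating by parts, we get

$$q_t\sim\tfrac12(\nabla_T\operatorname{Hess}\beta)_{TT}-\beta_TP_{TT}+\beta_\nu P_{T\nu}.\tag{B.5}$$

### B.3 Surfaces of revolution

In situation 3, write $g=d\eta^2/J+J\,d\chi^2$, where $J$, $z$ and $\mu$ depend on $\eta$ only. Primes denote $d/d\eta$. For any function $f(\eta)$,
$$\operatorname{Hess}f=-f''(J\,d\chi)^2\quad\text{modulo } g .$$
So we may take $P=-\gamma(J\,d\chi)^2$ with $\gamma=\mu''/\mu$. The quantity $J\chi_T$ is constant along geodesics. Hence the third harmonic in (B.2) vanishes only if $\gamma$ is constant, and then $P$ is a Killing tensor.

The condition on $\nabla\alpha$ gives $\alpha=c_0\,d\eta$. This term is the normal component of a constant multiple of $\partial_\chi$, which preserves $g$ and $P$. It therefore affects neither (B.4) nor (B.5).

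We have $\mathcal K=-\frac12J''$ and $p=-\gamma J$, so $\beta=-\frac13(J''-\gamma J)$. Let $\vartheta$ be the angle between $T$ and the meridian. Modulo first harmonics, (B.5) equals
$$-\tfrac12(\beta'''-4\gamma\beta')J^{3/2}\cos\vartheta\sin^2\vartheta .$$
Consequently

$$\partial_\eta(\partial_\eta^2-\gamma)(\partial_\eta^2-4\gamma)J=0 .\tag{B.6}$$

By (B.1), both $\mu$ and $z\mu$ solve $\mu''=\gamma\mu$. Using equivalences and a scaling of $\eta$, we may take either $\gamma=0$, $\mu=1$, $z=\eta$, or $\gamma=\frac14$, $\mu=e^{-\eta/2}$, $z=e^\eta$. Put $Q=\mu^{-2}=z'$ and $H=QJ$. Then $m=Q^{-3/2}\chi$ and $d^2c/dz^2=c_0Q^{-3/2}$. Now $G=-\mu z_\nu+c$ and (B.6) give **Case 7**.

## Appendix C: The symmetries

### C.1 Cases 2–5

In Cases 2 and 3 the $m$-equation is (A.7) with constant $\gamma$. It is Hamiltonian with the constant-coefficient operator $L$:

$$\mathsf w_t=L\,\frac{\delta}{\delta\mathsf w}\int\Big(\int zN\,dz\Big)ds,\qquad \mathsf w=\int N\,dz .$$

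If $\Lambda$ is the variational derivative in $\mathsf w$ of a conserved density, then $\mathsf w_\tau=L\Lambda$ is a symmetry [12]. Both $L\Lambda$ and $zL\Lambda\sim-\Lambda Lz$ are total $s$-derivatives. Since $m_\tau\,dz=-\mathsf w_\tau\,ds$, Lemma 3 applies as soon as (A.7) has conserved densities of arbitrarily high order.

**Case 3.** Equation (A.7) is linear, and $N^{-1}L$ is skew-adjoint for the weight $N(s)$. So $Nz\,(N^{-1}L)^{2j}z$ is conserved for every $j$.

**Case 2.** For any nonzero $\epsilon\in\ker L$, the change
$$d\tilde s=ds/\epsilon,\qquad \tilde z=z/\epsilon,\qquad \tilde\Pi=\Pi/\epsilon^2$$
preserves the form of (A.7), with the constant $\tilde\gamma=\epsilon'^2-2\epsilon\epsilon''+\gamma\epsilon^2$. It also preserves the conditions on $e$ and $f$. Indeed, these say that $e\in\ker L$ and that $f$ is a sum of products of two elements of $\ker L$.

Since $v_t=-D_s\Sigma$, the function $s(y,t)$ satisfies $s_y^2=\Pi$ and $s_t=s_y\Sigma$.

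- If $\lambda\ne0$, take $\epsilon=e^{\sqrt\gamma\,s}$ to get $\gamma=0$, and complete the square to get $\Pi=z^2+Z(s)$ with $\deg Z\le4$. Then $\Sigma=zz_{ss}-\frac12z_s^2$ and $z^2=s_y^2-Z$. So $s$ satisfies (2.5).
- If $\lambda=0$, take $\epsilon=2e$ to get $\Pi=z+f$. Then $\Sigma=\frac12(z_{ss}-\gamma z)$ and $z=s_y^2-f$. So $s$ satisfies (2.4) with $C=\gamma$ and $V=\frac12(\gamma f-f'')$.

The jets of $s(y)$ and of $z(s)$ determine each other. Hence the conserved densities of (2.4) and (2.5) give the required densities of (A.7).

**Case 4.** The point transformation $\tilde x=e^{-x}$, $\tilde u=e^{-x}u$ maps (3.6) to $u_t=u_{xx}^3/u_{xxx}^2$, which is in Case 3.

**Case 5.** The point transformation $\tilde u=e^{-u}$ maps (3.7) to
$$u_t=u_x\frac{[(u_{xx}/u_x)^2-b]^3}{(2S+b)^2}.$$
Up to a scaling of $t$, this is Case 2 with $\gamma=0$, $\Pi=z+bs^2$ and $m=s/(z\sqrt\Pi)$.

### C.2 Cases 1 and 7

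In Case 1 the function $E=\mu'/\xi$ is linear in $z$, and $\xi''+E_z=C\xi$. So $\rho$ is conserved, and (A.6) shows that $\theta$ satisfies (2.4). Also $m=N(z)s$, with $s_y=\varrho:=\mu(\theta)$.

In Case 7 let $d\theta=d\eta/\sqrt J$. Then
$$\theta_y=\cos\vartheta,\qquad k=\vartheta_y+\frac{J'}{2\sqrt J}\sin\vartheta,\qquad \theta_t=a_0\cos\vartheta-W\sin\vartheta,$$
where the $\partial_\chi$-term is omitted because it does not move $\theta$. This gives

$$\theta_t=\theta_{yyy}+\frac{3\theta_y\theta_{yy}^2}{2(1-\theta_y^2)}+\Big(\frac{3J'^2}{8J}-\frac{J''}2+\frac{\gamma J}2\Big)\theta_y(1-\theta_y^2).\tag{C.1}$$

This is (2.5) for $\zeta=z$, $Z=H$ when $Q=1$, and for $\zeta=\sqrt z$, $Z=H/4$ when $Q=z$. Again $m=N(z)s$, now with $N=Q^{-3/2}$, $s=\chi$ and $s_y=\varrho:=\sqrt{(1-\theta_y^2)/J}$.

Call a function *regular* if it is a polynomial in $\theta_{yy},\theta_{yyy},\dots$ with coefficients analytic for $|\theta_y|<1$ and $\theta$ near a generic value $\theta_0$. "Even" and "odd" refer to the reflection $y\mapsto-y$. The right sides of (2.4) and (C.1) are regular and odd.

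Their symmetries $\theta_\tau$ are regular too. Indeed, the linearised symmetry condition determines the derivatives of $\theta_\tau$ with respect to $\theta_{jy},\dots,\theta_y$ one after another, by inverting $D_y$, and this preserves regularity. Taking odd parts, we obtain regular odd symmetries of arbitrarily high order.

**Lemma 4.** *Every regular odd conserved density of (2.4) or (C.1) is the total derivative of a regular even function.*

**Proof:** Expand the density in homogeneous components in $\theta-\theta_0,\theta_y,\dots$. Suppose that some component is not a total derivative. Let $d$ be the least degree of such a component, and subtract the lower components. Odd polynomials of degree at most two are total derivatives, so $d\geq3$.

The component of degree $d$ is conserved for the linear part $\theta_t=\theta_{yyy}+\text{const}\cdot\theta_y$. In the symbolic calculus of [15], this says that its symbol times $x_1^3+\dots+x_d^3$ is divisible by $x_1+\dots+x_d$. For $d\ge3$ the sum of cubes is not divisible by $x_1+\dots+x_d$, so the symbol is. The component is therefore a total derivative, a contradiction.

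Thus the variational derivative of the density vanishes. The density also vanishes on constants, so the homotopy formula gives a regular primitive. We take its even part. □

Let $N_1=\int N\,dz$ and $N_2=\int zN\,dz$. For any flow $\tau$ of $(\theta,s)$, the induced flow $m_\tau$ at fixed $z$ satisfies

$$m_\tau z_y=D_y(N_1s_\tau)-D_\tau(N_1\varrho),\qquad zm_\tau z_y=D_y(N_2s_\tau)-D_\tau(N_2\varrho).\tag{C.2}$$

Take $\tau=t$ and use $m_t=D^2G$. Since $G$ and $s_t$ depend only on the jets of $\theta$, we see that $\varrho$, $N_1\varrho$ and $N_2\varrho$ are regular even conserved densities of the $\theta$-equation.

Now let $\theta_\tau$ be a regular odd symmetry. The $\tau$-derivatives of these three densities are odd and conserved, so by Lemma 4 they are total derivatives. In particular $D_\tau\varrho=D_y\Psi$ with $\Psi$ even, and we set $s_\tau=\Psi$. The difference $D_ts_\tau-D_\tau s_t$ is constant and odd, hence zero. So the two flows commute, and
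$$m_\tau=N(\Psi-\varrho\,\theta_\tau/\theta_y)$$
is a symmetry of the $m$-equation. Its order grows with that of $\theta_\tau$, because $\partial\varrho/\partial\theta_y\ne\varrho/\theta_y$. By (C.2), Lemma 3 applies.

### C.3 Cases 6 and 8

Equip $\mathbb C^4$ with the bilinear form defined by $\langle\mathbf a,\mathbf a\rangle=a_2a_3-a_1a_4$, and put $\mathbf x=\Pi^{-1/2}(1,s,r,sr)$. Since $\Pi$ is biquadratic, there is a unique constant trace-free self-adjoint matrix $\mathcal A$ with

$$\langle\mathbf x,\mathbf x\rangle=0,\qquad \langle\mathbf x,\mathcal A\mathbf x\rangle=-1,\qquad \langle d\mathbf x,d\mathbf x\rangle=g=ds\,dr/\Pi .$$

The normal space of this surface is spanned by $\mathbf x$ and $\mathcal A\mathbf x$. Put
$$b=\langle\mathcal A\mathbf x,\mathcal A\mathbf x\rangle,\qquad P=\langle d\mathbf x,\mathcal A\,d\mathbf x\rangle-bg .$$
Computing $\operatorname{tr}\mathcal A=0$ in the frame $\mathbf x_T,\mathbf x_\nu,\mathbf x,\mathcal A\mathbf x$ gives $p=\operatorname{tr}P=-b$. Pairing the Hessian of $\mathbf x$ with the two normals gives

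$$\operatorname{Hess}\mathbf x=g\,\mathcal A\mathbf x+(P-2pg)\,\mathbf x .\tag{C.3}$$

It follows that $(\nabla_TP)_{TT}=0$, and the Gauss equation gives $\mathcal K=2p$.

Up to a constant factor, $\mu$ and $z\mu$ are linear combinations of the components of $\mathbf x$. So by (C.3), Case 6 is the motion $W=k_y+P_{T\nu}$ of B.2, with

$$\mathcal L=D_y^3+\tfrac32qD_y+\tfrac34q_y+\tfrac32kW,\qquad q=k^2-P_{TT}+2p .$$

With $\mathbf I_0=k\mathbf x+\mathbf x_\nu$, equation (C.3) also gives

$$D_y\mathbf I_0=W\mathbf x,\qquad \mathbf x_{yy}+q\mathbf x-k\mathbf I_0=\mathcal A\mathbf x .\tag{C.4}$$

We show that

$$\mathcal R=D_y^2+q+WD_y^{-1}\circ k\tag{C.5}$$

generates local symmetries. The pair $(\mathcal R,\mathcal L)$ has the form known from the constrained KP hierarchy [14], and the locality argument is a version of the Lenard scheme.

*Locality.* Start from $X_0=W$, $a_0$ and $\mathbf I_0$, and define for $j\ge0$

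$$X_{j+1}=D_y^2X_j+qX_j+Wa_j,\qquad \mathbf I_{j+1}=\mathcal A\mathbf I_j+(D_yX_j)\mathbf x-X_j\mathbf x_y+a_j\mathbf I_0,$$

$$2a_{j+1}=\sum_{i=1}^{j}\langle\mathbf I_i,\mathcal A\mathbf I_{j+1-i}\rangle-\sum_{i=1}^{j+1}\langle\mathbf I_i,\mathbf I_{j+2-i}\rangle .$$

We claim that $D_y\mathbf I_j=X_j\mathbf x$ and $D_ya_j=kX_j$, and argue by induction. The first identity for $j+1$ follows from (C.4). For the second, note that $\langle\mathbf x,\mathbf I_{i+1}\rangle=\langle\mathbf x,\mathcal A\mathbf I_i\rangle$. So the derivative of $a_{j+1}$ telescopes to $-X_{j+1}\langle\mathbf x,\mathcal A\mathbf I_0\rangle=kX_{j+1}$. Thus all $X_j=\mathcal R^jW$ are local, and $X_j=D_y^{2j+1}k+\cdots$.

*Symmetry.* The function $W$ solves the linearised equation. Since $kW$ and $W\mathbf x$ are total derivatives, $k$ and $\mathbf x$ are gradients of conserved functionals, so they solve the adjoint equation. Put
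$$\Theta(f,X)=fX_{yy}-f_yX_y+f_{yy}X+\tfrac32qfX .$$
If $X_t=\mathcal LX$ and $a_y=kX$, then $a_t-\Theta(k,X)$ is a constant, and direct expansion gives

$$(D_t-\mathcal L)(X_{yy}+qX+Wa)=\varepsilon X+W\big[a_t-\Theta(k,X)\big],\tag{C.6}$$

$$\varepsilon=q_t-\tfrac14q_{yyy}-\tfrac32qq_y-\tfrac32(kW_y-k_yW)_y .$$

The substitution $(W,k)\mapsto(-k,W)$ turns $\mathcal L$ into $-\mathcal L^\dagger$ and leaves $\varepsilon$ unchanged. Apply this adjoint form of (C.6) to $X=\mathbf x$ and $a=\mathbf I_0$. By (C.4) the left side vanishes, so $\varepsilon\mathbf x$ is $k$ times a constant vector. The components of $\mathbf x$ are linearly independent, hence $\varepsilon=0$.

Under reversal of the curve, $T$, $\nu$, $k$, $D_y$, $D_t$ and all $\mathbf I_j$ change sign, while all $X_j$ and $a_j$ do not. So the constant $D_ta_j-\Theta(k,X_j)$ is odd, and it vanishes. By (C.6) and induction, every $X_j$ is a symmetry.

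The corresponding flow of $m$ satisfies $m_\tau\,dz=\mu X_j\,dy$ and $zm_\tau\,dz=z\mu X_j\,dy$. Both forms are exact because $D_y\mathbf I_j=X_j\mathbf x$. Lemma 3 now proves Case 6.

Case 8 is Case 6 with $z=r$ and $\Pi=Q(r)$, plus a constant multiple of the translation in $s$. This translation acts on $\mathbb C^4$ by isometries that commute with $\mathcal A$. So the $X_j$ are invariant under it and remain symmetries. This completes the proof of Proposition 2.
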